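\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}

\renewcommand{\proofname}{\bf Proof}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{rem*}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\I{{\mathbb I}}

\begin{document}

\title[Supporting lines and the area of exponential random walk]
{Supporting lines and \\ the area of exponential random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the partial sums $S_i$ of independent standard exponential
variables, Vysotsky proved that
$$\P \biggl\{ \inf_{k \ge 1} \frac{2}{k(k+1)} \sum_{i=1}^k S_i \ge t
\biggr\} = \sqrt{1-t} \, e^{-t/2}, \qquad 0 \le t \le 1.$$
We give a short proof of this formula, and of the corresponding limit
theorem for uniform order statistics, by computing the mean length of
one random interval in two ways. The computation needs only the strong
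law of large numbers and Fubini's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Take independent standard exponential variables $X_i$ and form the
random walk $S_i = X_1 + \dots + X_i$. Its {\it $k$-step area}
$\sum_{i=1}^k S_i$ has mean $\frac{k(k+1)}{2}$. This note concerns the
probability that the area never falls below a fraction $t$ of its mean,
$$G(t) := \P \biggl\{ \inf_{k \ge 1} \frac{2}{k(k+1)} \sum_{i=1}^k S_i
\ge t \biggr\} = \P \biggl\{ \inf_{k \ge 1} \sum_{i=1}^k
\bigl( S_i - it \bigr) \ge 0 \biggr\}.$$
The two events coincide because $\sum_{i=1}^k i = \frac{k(k+1)}{2}$.

The question comes from the {\it sticky particles model}, in which $n$
equal masses on a line start at rest, attract each other, and merge on
collision. For uniform or Poisson initial positions and the standard
scaling, Vysotsky \cite{Energy} showed that the number of clusters at
time $t$, divided by $n$, tends to $K(t) = e^{t^2} G(t^2)^2$, and
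conjectured that $K(t) = 1-t^2$ on $[0,1]$. He settled the conjecture in
\cite{Area} by proving
\begin{equation} \label{main}
G(t) = \sqrt{1-t} \, e^{-t/2}, \qquad 0 \le t \le 1.
\end{equation}
He deduced that the order statistics $U_{1,n} \le \dots \le U_{n,n}$ of
$n$ independent uniform points of $[0,1]$ satisfy
\begin{equation} \label{order}
\lim_{n \to \infty} \P \biggl\{ \min_{1 \le k \le n} \frac{2n}{k(k+1)}
\sum_{i=1}^k U_{i,n} \ge t \biggr\} = \sqrt{1-t} \, e^{-t/2},
\qquad 0 \le t \le 1.
\end{equation}

The proof of \eqref{main} in \cite{Area}, the only earlier one we know
of, establishes that $G$ is differentiable, expresses $G'/G$ through the
volumes of certain polytopes, finds a quadratic recursion for these
volumes, and solves two differential equations. In
\cite[Sec.~1.2]{Clust}, Vysotsky points out the contrast between these
calculations and the simple answer $1-t^2$.

We prove \eqref{main} in the form $e^t G(t)^2 = 1-t$, for each $t<1$
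separately. Extend the areas of the walk $S_i - it$ to negative times,
and consider the lines that support their graph from below at the
origin. The slopes of these lines form an interval, and {\it each side
of the identity is the mean length of this interval}.

The ingredients have the following sources. The factorization that gives
$e^t G(t)^2$ is Vysotsky's, see \cite[Lemma~2]{Clust}. He applies it to
the probability that the interval is nonempty, and we apply it to the
length. The closest method is that of Dembo and Gao \cite{DG} and Dembo,
Ding, and Gao \cite{DDG}, who split a linearly tilted integrated walk at
its extremum and integrate over the tilt. They treat centered walks on a
finite time interval and bound persistence probabilities up to constant
factors. Our observation is that for a two-sided walk with positive
drift this idea gives an exact identity, Lemma~\ref{LENGTH}, which
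determines $G$. We obtain the identity by the exchange of summation
known as the mass-transport principle, see \cite[Ch.~8]{LP}. It can also
be viewed as a one-dimensional case of conservation of density in the
divisible sandpile \cite[Proposition~3.1]{LMPU}. None of the results
just cited is assumed below.

Sec.~\ref{Sec Int} introduces the intervals of slopes and relates them
to $G(t)$. In Sec.~\ref{Sec Mean} we find their mean length, which gives
\eqref{main}, and then deduce \eqref{order}.

\section{``Slope intervals'' and their relation to $G(t)$} \label{Sec Int}
Fix $t \in [0,1)$, and let the independent standard exponential
variables $X_i$ be indexed by all $i \in \Z$. Define a two-sided walk
$W_i$ and its areas $A_i$ by
$$W_0 = A_0 = 0, \qquad W_i - W_{i-1} = X_i - t, \qquad
A_i - A_{i-1} = W_i, \qquad i \in \Z.$$
Thus $A_k = \sum_{i=1}^k (S_i - it)$ for $k \ge 1$. Since
$\E W_1 = 1-t > 0$, the strong law of large numbers shows that almost
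surely
\begin{equation} \label{drift}
W_n \to +\infty \quad \mbox{and} \quad W_{-n} \to -\infty,
\qquad n \to \infty.
\end{equation}
We discard the null set on which this fails.

For $k \in \Z$, the $k$th {\it slope interval} is
$$I_k := \bigl\{ v \in \R : \, A_j - vj \ge A_k - vk
\mbox{ for all } j \in \Z \bigr\}.$$
Separating the conditions with $j<k$ from those with $j>k$, we see that
$I_k = \{ v : L_k \le v \le R_k \}$, where
\begin{equation} \label{ends}
L_k := \sup_{m \ge 1} \frac1m \sum_{i=0}^{m-1} W_{k-i}, \qquad
R_k := \inf_{m \ge 1} \frac1m \sum_{i=0}^{m-1} W_{k+1+i}.
\end{equation}
Both variables are finite by \eqref{drift}. The interval may be empty,
and its length is $|I_k| = (R_k - L_k)^+$, where $x^+ := \max(x,0)$.

\begin{prop} \label{SQUARE}
For $0 \le t < 1$, we have $\E |I_0| = e^t G(t)^2$.
\end{prop}
\begin{proof}
Put $L := L_0$ and $L' := W_1 - R_0$. By \eqref{ends},
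$$L = \sup_{m \ge 1} \frac1m \sum_{i=0}^{m-1} \sum_{r=1}^i
(t - X_{1-r}), \qquad
L' = \sup_{m \ge 1} \frac1m \sum_{i=0}^{m-1} \sum_{r=1}^i
(t - X_{1+r}).$$
Hence $L$, $X_1$, $L'$ are independent, and $L$, $L'$ are identically
distributed and nonnegative (take $m=1$). For every $x \ge 0$,
$$\P \{ X_1 \ge x \} = \E (X_1 - x)^+ = e^{-x}.$$
Since $\inf_{m \ge 1} A_m/m = R_0 = X_1 - t - L'$, conditioning on
$(L, L')$ gives
\begin{align*}
G(t) &= \P \{ X_1 \ge t + L' \} = e^{-t} \, \E e^{-L}, \\
\E |I_0| &= \E (X_1 - t - L' - L)^+
= e^{-t} \bigl( \E e^{-L} \bigr)^2 = e^t G(t)^2. \qedhere
\end{align*}
\end{proof}

\section{The mean length of ``slope intervals'' and the formula for $G(t)$}
\label{Sec Mean}
The second expression for $\E |I_0|$ is given in Lemma~\ref{LENGTH}. We
derive the formula for $G(t)$ from it in Proposition~\ref{FINAL}, and
then return to the proof of the lemma.

\begin{lem} \label{LENGTH}
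For $0 \le t < 1$, we have $\E |I_0| = \E W_1 = 1-t$.
\end{lem}

\begin{prop} \label{FINAL}
Formula \eqref{main} holds, and $G$ is continuous on $\R$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition~\ref{FINAL}}]
Proposition~\ref{SQUARE} and Lemma~\ref{LENGTH} give $e^t G(t)^2 = 1-t$,
which is \eqref{main} for $0 \le t < 1$. As $G$ is nonnegative and
nonincreasing, letting $t \nearrow 1$ shows that $G = 0$ on
$[1, \infty)$. Finally, $G = 1$ on $(-\infty, 0]$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{LENGTH}}]
First, {\it the slope intervals tile the real line}. Indeed, for any
$v$ the sequence $A_j - vj$ has increments $W_j - v$, so by
\eqref{drift} it tends to $+\infty$ as $j \to \pm\infty$. It therefore
attains its minimum at some $k$, and then $v \in I_k$. Two of the
intervals share at most one point, because
$R_j \le \frac{A_k - A_j}{k-j} \le L_k$ for $j<k$.

Now let $d(j,k)$ be the signed distance that the walk travels inside
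$I_k$ on its step from $W_j$ to $W_{j+1}$:
$$d(j,k) := \int_{W_j}^{W_{j+1}} \I_{\{ v \in I_k \}} \, dv,
\qquad j, k \in \Z,$$
with the usual convention $\int_a^b = -\int_b^a$. The tiling cuts a
single step into pieces of the same sign, so
\begin{equation} \label{step}
\sum_{k \in \Z} d(0,k) = W_1, \qquad \sum_{k \in \Z} |d(0,k)| = |W_1|.
\end{equation}
On the other hand, by \eqref{drift} the walk makes one net crossing of
$I_0$:
\begin{equation} \label{cross}
\sum_{j=-n}^{n-1} d(j,0) = \int_{W_{-n}}^{W_n} \I_{\{ v \in I_0 \}} \, dv
\longrightarrow |I_0|, \qquad n \to \infty.
\end{equation}

Replacing $(X_i)_{i \in \Z}$ by the equally distributed sequence
$(X_{i+j})_{i \in \Z}$ turns $W_i$ into $W_{i+j} - W_j$ and, by
\eqref{ends}, turns $I_k$ into the translate $I_{k+j} - W_j$. Hence it
turns $d(0,-j)$ into $d(j,0)$, and these two variables have the same
law. In particular, $\sum_j \E |d(j,0)| = \E |W_1| < \infty$ by
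\eqref{step}. So Fubini's theorem applies, and \eqref{cross} and
\eqref{step} yield
\[
\E |I_0| = \sum_{j \in \Z} \E \, d(j,0) = \sum_{j \in \Z} \E \, d(0,-j)
= \E W_1. \qedhere
\]
\end{proof}

\begin{rem*}
The proof also explains why $K(t) = 1-t^2$. By
\cite[Sec.~3.3 and Eq.~(19)]{Clust}, $K(\sqrt{t})$ is the probability
that $X_1 \ge t + L + L'$, that is, that $I_0$ is nonempty. Given this
event, $|I_0|$ is standard exponential by lack of memory. Hence the
probability equals $\E |I_0|$, which is the drift $1-t$.
\end{rem*}

It remains to deduce \eqref{order}. As in \cite{Area}, we use the
classical fact that $(U_{i,n})_{i=1}^n$ has the same law as
$(S_i / S_{n+1})_{i=1}^n$, see \cite[Sec.~III.3]{Feller}. The minimum in
\eqref{order} is therefore distributed as
$$\frac{n}{S_{n+1}} \, \min_{1 \le k \le n} \frac{2}{k(k+1)}
\sum_{i=1}^k S_i.$$
By the strong law of large numbers, this variable converges almost
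surely to $\inf_{k \ge 1} \frac{2}{k(k+1)} \sum_{i=1}^k S_i$. The limit
has no atoms, since $G$ is continuous. Hence the probabilities in
\eqref{order} converge to $G(t)$ for every $t$, and \eqref{order}
follows from \eqref{main}.

\end{document}
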